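\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\DeclareMathOperator{\sat}{sat}

\begin{document}

\title{\bf A Short Construction of Sparse Saturated Subgraphs of the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A spanning subgraph of the hypercube $Q_n$ is \emph{$(Q_n,Q_m)$-saturated} when it has no copy of $Q_m$ but acquires one whenever a further edge of $Q_n$ is added. Let $\sat(Q_n,Q_m)$ be the least number of edges in such a graph. Johnson and Pinto proved that $\sat(Q_n,Q_m)=o(e(Q_n))$ for fixed $m$, and Morrison, Noel and Scott improved the bound to $(1+o(1))72m^22^n$. We give a short, self-contained proof that $\sat(Q_n,Q_m)<16m^22^n$ for all $n$ and $m$, which implies both results. The only tools are the Hamming code and a colouring of the edges by parity.
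\end{abstract}

\section{Introduction}

Given graphs $H$ and $F$, a spanning subgraph of $H$ is \emph{$(H,F)$-saturated} if it is maximal subject to containing no copy of $F$. The \emph{saturation number} is
\[\sat(H,F)=\min\{e(G): G\text{ is $(H,F)$-saturated}\}.\]
For complete graphs $H$ this quantity has been studied extensively; see Erd\H{o}s, Hajnal and Moon \cite{ehm} and the survey \cite{ffs}. Here $H$ will be the hypercube $Q_n$, which has $n2^{n-1}$ edges, and $F$ will be a cube $Q_m$.

Choi and Guan \cite{cg} found $(Q_n,Q_2)$-saturated graphs using at most a proportion $\frac14+o(1)$ of the edges of $Q_n$, and Santolupo conjectured that $\frac14$ could not be lowered (see \cite{ffs}). Johnson and Pinto refuted this with the main theorem of \cite{jp}.

\begin{theorem}[Johnson and Pinto]\label{zero}
For every fixed $m\geq1$, the ratio $\sat(Q_n,Q_m)/e(Q_n)$ tends to $0$ as $n\to\infty$.
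\end{theorem}

They bound the ratio by $O(n^{-a_m})$, where $a_m=1/(7\cdot3^{m-2})$ for $m\geq2$. Their proof is an induction on $m$, each step of which repeatedly lowers the density of a family of saturated graphs. By a separate construction they show that $\sat(Q_n,Q_2)<10\cdot2^n$.

Morrison, Noel and Scott \cite{mns} then proved that $\sat(Q_n,Q_m)\leq(1+o(1))72m^22^n$ for every fixed $m\geq 2$. Their construction is direct. It relies on Conder's theorem \cite{conder} that the edges of a hypercube can be $3$-coloured with no monochromatic $4$-cycle or $6$-cycle, and the check that it is $Q_m$-free takes seven subclaims and three cases.

Our aim is a simple proof of Theorem \ref{zero}, in the following stronger form.

\begin{theorem}\label{main}
For all $n,m\geq1$ we have $\sat(Q_n,Q_m)<16m^22^n$. Equivalently,
\[\frac{\sat(Q_n,Q_m)}{e(Q_n)}<\frac{32m^2}{n}.\]
\end{theorem}

Thus one may take $a_m=1$ for every $m$, and the bound of \cite{mns} follows as well. The proof needs neither induction nor Conder's theorem.

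Much of the framework is taken from these two papers. Johnson and Pinto \cite[Section 4]{jp} place Hamming codes on disjoint blocks of coordinates, and complete a missing edge to a cube by stepping into the code in $m-1$ blocks. For $m=2$ they also use parity, isolate the vertices at which two blocks conflict, and finish greedily. The construction of Morrison, Noel and Scott \cite[Section 2]{mns} is the closest to ours. In it each block is responsible for one class of edges, and our two types of edge and our two claims have direct counterparts there.

What is new is the arrangement of the blocks. We put all the blocks responsible for one colour into one part of the coordinate set, make that colour class independent of that part, and isolate every vertex at which two parts compete. Any cube in the graph then involves the blocks of only one part. A part has just $m-1$ blocks, and this rules out $Q_m$ by a count of directions.

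Section \ref{prelim} sets out the tools, Section \ref{construction} proves Theorem \ref{main}, and Section \ref{questions} discusses the dependence on $m$.

\section{Preliminaries}\label{prelim}

We take $V(Q_n)=\mathbb{F}_2^n$, with standard basis $e_1,\dots,e_n$, and write $[n]=\{1,\dots,n\}$. The edges are the pairs $\{x,x+e_d\}$, and $d$ is the \emph{direction} of such an edge. We may record an edge as a word in $\{0,1,*\}^n$ with a single star, in position $d$.

A \emph{subcube} is obtained by letting some coordinates, its \emph{directions}, vary freely and fixing the others. A \emph{square} is a subcube with two directions. We use the standard fact that every copy of $Q_m$ in $Q_n$ is a subcube. It holds because opposite edges of any $4$-cycle in $Q_n$ have the same direction, so that an embedding of $Q_m$ takes parallel edges to parallel edges.

Let $r=2^t-1$, where $t\geq1$. The \emph{Hamming code} \cite{hamming} is a set $C\subseteq\mathbb{F}_2^r$ with three properties:
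\begin{enumerate}
\item[(H1)] $|C|=2^{r-t}$.
\item[(H2)] Distinct elements of $C$ are at distance at least $3$.
\item[(H3)] Every vertex of $Q_r$ outside $C$ has exactly one neighbour in $C$.
\end{enumerate}
To obtain it, label the $r$ coordinates by the non-zero vectors of $\mathbb{F}_2^t$, let $\sigma(x)$ be the sum of the labels of the coordinates where $x$ is $1$, and put $C=\ker\sigma$. Then (H1) holds because $\sigma$ is onto, and (H2) because the labels are distinct and non-zero. For (H3), the coordinate to change is the one labelled $\sigma(x)$.

Our other tool is the following colouring.

\begin{lemma}\label{colouring}
For any partition $[n]=P_1\cup P_2\cup P_3\cup P_4$, the edges of $Q_n$ can be coloured with $1,2,3,4$ so that:
\begin{enumerate}
\item[(a)] an edge of colour $j$ has its direction outside $P_j$, and its translates by vectors supported on $P_j$ also have colour $j$;
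\item[(b)] no square is monochromatic.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L=P_1\cup P_2$ and $R=P_3\cup P_4$. Give an edge with direction in $R$ colour $1$ or $2$ according as it has an odd or even number of $1$'s in $R$. Give an edge with direction in $L$ colour $3$ or $4$ according as it has an odd or even number of $1$'s in $L$. Then (a) is immediate. A monochromatic square would have both directions in $L$ or both in $R$, say in $L$. But the numbers of $1$'s in $L$ on two opposite edges would then differ by one, so their colours would differ.
\end{proof}

\section{Bounded average degree construction}\label{construction}

We shall build a $Q_m$-free graph $G$ in which all but a proportion $O(m^2/n)$ of the vertices are `plain', and no edge between plain vertices can be added without forming a $Q_m$. Every saturated graph containing $G$ must then be sparse.

Theorem \ref{main} is trivial for $m=1$, where the graph with no edges is saturated. It is also trivial for $n<4(m-1)$, where $e(Q_n)<2m2^n$. So let $k=m-1\geq1$ and $n\geq4k$. Take the largest integer $t$ with $4k(2^t-1)\leq n$. Then $t\geq1$ and
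\begin{equation}\label{size}
n<8k\cdot2^t.
\end{equation}
Let $r=2^t-1$, and let $C\subseteq\mathbb{F}_2^r$ be the Hamming code.

Partition $[n]$ into four \emph{parts} $P_1,\dots,P_4$, each of size at least $kr$, and colour the edges of $Q_n$ as in Lemma \ref{colouring}. Inside each part choose $k$ disjoint \emph{blocks} of $r$ coordinates. A block is \emph{active} at a vertex $x$ if the restriction of $x$ to that block lies in $C$. A vertex is \emph{plain} if no block is active at it, and \emph{mixed} if blocks from two different parts are active at it.

Let $G$ consist of those edges $xy$ of $Q_n$ that have no mixed endpoint and are of one of the following types.
\begin{description}
\item[Type 1.] The direction of $xy$ lies in a block that is active at $x$ or at $y$.
\item[Type 2.] Some block of $P_j$ is active at both $x$ and $y$, where $j$ is the colour of $xy$.
\end{description}

\begin{claim}\label{closed}
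If $xy$ is an edge of $Q_n$ with both endpoints plain, then $G+xy$ contains a copy of $Q_m$.
\end{claim}

\begin{proof}
Let $xy$ have colour $j$ and direction $d$, so that $d\notin P_j$. Let $B_1,\dots,B_k$ be the blocks of $P_j$. By (H3), for each $i$ there is $d_i\in B_i$ such that $B_i$ is active at $x+e_{d_i}$. Consider the subcube $Q$ through $x$ with the $m$ directions $d,d_1,\dots,d_k$.

Outside $P_j$, each vertex of $Q$ agrees with $x$ or with $y$, so none is mixed. An edge of $Q$ in direction $d_i$ has an endpoint that agrees with $x+e_{d_i}$ on $B_i$, so it is of Type 1. An edge of $Q$ in direction $d$, other than $xy$, is the translate of $xy$ by $\sum_{i\in I}e_{d_i}$ for some non-empty $I\subseteq[k]$. It has colour $j$ by Lemma \ref{colouring}(a), and for $i\in I$ the block $B_i$ is active at both its endpoints, so it is of Type 2. Hence $Q\subseteq G+xy$.
\end{proof}

\begin{claim}\label{free}
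$G$ contains no copy of $Q_m$.
\end{claim}

\begin{proof}
Suppose that $Q\subseteq G$ is a subcube with $m$ directions. If a block $B$ is active at $x\in V(Q)$ and another block is active at $y\in V(Q)$, then both are active at the vertex of $Q$ that agrees with $x$ on $B$ and with $y$ elsewhere. No vertex of $Q$ is mixed, so all blocks that are active anywhere on $Q$ lie in a single part $P_j$. Let $B_1,\dots,B_k$ be the blocks of $P_j$. Every Type 1 edge of $Q$ has its direction in some $B_i$. Every Type 2 edge of $Q$ has colour $j$, and so has its direction outside $P_j$. Thus each direction of $Q$ lies in one of the $m$ sets
\[B_1,\ \dots,\ B_k,\ [n]\setminus P_j.\]

Two directions in the same $B_i$ would give a square of Type 1 edges. Two opposite edges of this square would yield distinct elements of $C$ at distance at most $2$, contrary to (H2). Two directions outside $P_j$ would give a square of colour $j$, contrary to Lemma \ref{colouring}(b). So $Q$ has exactly one direction in each of the $m$ sets.

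No two elements of $C$ are adjacent, so we can set the free coordinate in each $B_i$ to make $B_i$ inactive. This gives a plain vertex of $Q$. The edge of $Q$ at this vertex with direction outside $P_j$ must be of Type 2. But a Type 2 edge has no plain endpoint, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Claim \ref{free}, we can extend $G$ to a maximal $Q_m$-free subgraph $G'$ of $Q_n$. By Claim \ref{closed}, no edge of $G'$ joins two plain vertices. By (H3), a plain vertex has exactly $4k$ non-plain neighbours in $Q_n$, one for each block, so its degree in $G'$ is at most $4k$. By (H1), there are at most $4k\cdot2^{n-t}$ non-plain vertices, and each has degree at most $n$. Summing the degrees and using \eqref{size},
\[e(G')\leq\tfrac12\left(4k\cdot2^n+4kn\cdot2^{n-t}\right)<(2k+16k^2)2^n<16m^22^n.\qedhere\]
\end{proof}

\begin{remark}
If $n=4k(2^t-1)$, the same count gives $\sat(Q_n,Q_m)<(2k+8k^2)2^n$. For $m=2$ and general $n$ it gives $18\cdot2^n$, so in that case the special construction of \cite{jp} still has the better constant.
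\end{remark}

\section{Further Questions}\label{questions}

For fixed $m\geq2$, Johnson and Pinto \cite{jp} gave the lower bound $\sat(Q_n,Q_m)\geq\left(\frac{m+1}{2}-o(1)\right)2^n$. Morrison, Noel and Scott \cite{mns} obtained $(m-1-o(1))2^n$ by determining the weak saturation number. Theorem \ref{main} therefore has the correct order in $n$, but the gap of order $m$ noted in \cite{mns} remains.

\begin{question}
How does $\limsup_{n\to\infty}2^{-n}\sat(Q_n,Q_m)$ grow with $m$? In particular, is it $o(m^2)$?
\end{question}

In our graph a plain vertex has degree only $O(m)$. The second factor of $m$ comes from the disjointness of the blocks: there are $\Theta(m)$ of them, so each has length $\Theta(n/m)$ and is active at a proportion $\Theta(m/n)$ of the vertices.

\end{document}
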